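# The conformal type of spacelike Zoll surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mounoud and Suhr proved that a spacelike Zoll cylinder with a non-trivial Killing field is $C^0$-conformal to a finite cover of de Sitter space. We prove this with no symmetry assumption, and we show that the regularity $C^0$ cannot be improved to any modulus of continuity. We also prove a partial converse and two conjectures of Mounoud and Suhr, and we construct spacelike Zoll Möbius strips of non-constant curvature.

## 1. Introduction

Surfaces are connected and metrics are $C^\infty$. A Lorentzian surface is *spacelike Zoll* if its spacelike geodesics are simple, closed and of equal length. The universal cover of the de Sitter surface is
$$\Sigma=\{(u,w)\in\mathbb R^2: w<u<w+2\pi\},\qquad \frac{du\,dw}{\sin^2((u-w)/2)} .$$
Its quotient $dS_k$ by the translation $(2\pi k,2\pi k)$ is the $k$-fold cover of de Sitter space, and is spacelike Zoll. A *conformal homeomorphism* is a homeomorphism that maps null geodesics onto null geodesics. Surfaces related by one are *$C^0$-conformal*.

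### Previous results

To my knowledge, the best previous results are the following, all due to Mounoud and Suhr.

* A Lorentzian surface whose spacelike geodesics are all closed is finitely covered by a spacelike Zoll cylinder [MS1, Thm. 6.1]. On such a cylinder, any two distinct spacelike geodesics meet in the same even number $2k$ of points [MS2, Prop. 2.3].
* If the cylinder **has a non-trivial Killing field**, it is $C^0$-conformal to $dS_k$ [MS2, Thm. 4.2]. Without a Killing field, they obtain only a conformal embedding of a double cover into de Sitter space [MS2, Prop. 2.6].
* There are three explicit families with a Killing field, called elliptic, parabolic and hyperbolic. Some members are not $C^2$-conformal to any $dS_k$ [MS2, Thm. 5.11].
* There are Möbius strips of non-constant curvature whose spacelike geodesics are all closed. The introduction of [MS2] leaves open whether they are spacelike Zoll.

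That introduction asks which conformal classes contain spacelike Zoll metrics. It also conjectures that there are examples with a Killing field that are not $C^1$-conformal to any $dS_k$, and examples with a Killing field outside the three families. The recent conformal characterisation of de Sitter space in [SSW] is of a different kind: it assumes a timelike conformal Killing field, a regular conformal boundary and the refocusing of light rays.

### New results

**Theorem A.** *Every spacelike Zoll cylinder is $C^0$-conformal to $dS_k$, where $2k$ is the number of intersection points of two distinct spacelike geodesics. More generally, every Lorentzian surface whose spacelike geodesics are all closed is $C^0$-conformal to the quotient of some $dS_k$ by a finite group of isometries acting freely.*

Let $\mathbb P=\mathbb{RP}^1$. For an orientation-preserving homeomorphism $f$ of $\mathbb P$, put
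$$C_f=(\mathbb P\times\mathbb P)\setminus\operatorname{graph}(f),$$
with the conformal class $[dx\,dy]$. The proof of Theorem A shows that every spacelike Zoll cylinder with $k=1$ is smoothly conformal to some $C_f$. Call $f$ *realisable* if this conformal class contains a smooth spacelike Zoll metric.

A *modulus* is a continuous increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A map $\Phi$ is *$\omega$-continuous* if locally, in coordinates, $|\Phi(p)-\Phi(q)|\le C\omega(C|p-q|)$ for some constant $C$.

**Theorem B.**

1. *Every orientation-preserving $C^1$ diffeomorphism with Dini-continuous derivative is realisable. This includes all those of class $C^{1,\alpha}$.*
2. *For every modulus $\omega$ there is a realisable $f$ that has $f'=0$ almost everywhere and is not $\omega$-continuous on any arc.*
3. *For every $k$ and $\omega$ there is a spacelike Zoll cylinder, $C^0$-conformal to $dS_k$, for which no conformal homeomorphism $\Phi$ onto $dS_k$ has both $\Phi$ and $\Phi^{-1}$ $\omega$-continuous.*

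Thus the regularity in Theorem A is optimal. I do not know whether every $f$ is realisable.

**Theorem C.**

1. *For every $\theta\in(0,1]$ there is a real-analytic spacelike Zoll cylinder with a non-trivial Killing field that lies in none of the three families of [MS2], and for which no conformal homeomorphism $\Phi$ onto any $dS_k$ has both $\Phi$ and $\Phi^{-1}$ locally $\theta$-Hölder. In particular, both conjectures above hold.*
2. *There is a spacelike Zoll Möbius strip of non-constant curvature.*

Part 2 contrasts with Green's theorem that a Riemannian Zoll projective plane is round (see [Be]).

## 2. Proof of Theorem A

As in [MS2, §4], we let spacelike geodesics degenerate to null polygons reflected at the conformal boundary. There, the Killing field is used to exclude null segments in the boundary and limits that slide along the boundary. Lemma 2 below replaces both arguments.

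### 2.1. Null coordinates

Let $(C,g)$ be a spacelike Zoll cylinder whose spacelike geodesics have length $L$. Its universal cover $M$ is a plane with two transverse null foliations. By Poincaré–Bendixson theory, each leaf is a properly embedded line, and a curve transverse to a foliation meets each of its leaves at most once.

Choose continuously one of the two cones of spacelike vectors, and call it *positive*. Parametrise spacelike geodesics by arc length, with positive velocity. The set of positive unit vectors is connected, so there is a single deck transformation $T$ with
$$\gamma(s+L)=T\gamma(s)$$
for every spacelike geodesic $\gamma$. It is non-trivial because transversals cannot close up in $M$. It generates the deck group because the geodesics of $C$ are simple. It preserves the orientation and the positive cones, hence each foliation.

Every spacelike geodesic meets every null leaf $\lambda$. Indeed, suppose that one spacelike geodesic through a point $p$ meets $\lambda$. Then $\lambda$ separates $T^{-j}p$ from $T^jp$ for large $j$, so every spacelike geodesic through $p$ meets $\lambda$. The claim follows, since any two points are joined by a chain of spacelike geodesics.

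Fix a spacelike geodesic $\gamma_0$. The two null leaves through $p$ meet it at points $\gamma_0(x(p))$ and $\gamma_0(y(p))$. Each level set of $x$ is a single leaf, along which $dy\neq0$. Hence $(x,y)$ identifies $M$ with an open set $\Omega\subset\mathbb R^2$ that meets each horizontal and each vertical line in an interval. In these coordinates $\gamma_0$ is the diagonal, and
$$g=\rho\,dx\,dy,\qquad \rho>0,\qquad \rho(s,s)=1,\qquad T(x,y)=(x+L,y+L).$$
Each spacelike geodesic is the graph of an increasing diffeomorphism $\phi$ of $\mathbb R$ with $\phi(x+L)=\phi(x)+L$. Its part over $[x,x+L]$ has length $L$.

Define, allowing the value $+\infty$ for now,
$$P(x)=\sup\{y:(x,y)\in\Omega\},\qquad Q(y)=\sup\{x:(x,y)\in\Omega\}.$$
Then
$$\Omega=\{(x,y): y<P(x),\ x<Q(y)\}.\tag{1}$$

For $R\ge1$, let $K_R$ be the union of the spacelike geodesics $\gamma$ that meet $\gamma_0$ at some point with $g(\dot\gamma,\dot\gamma_0)\le R$. At an intersection where $\gamma$ has slope $\nu$,
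$$g(\dot\gamma,\dot\gamma_0)=\tfrac12(\nu^{1/2}+\nu^{-1/2}).\tag{2}$$
So $K_R$ is the union of the $T$-translates of a compact subset of $\Omega$. In particular, $K_R$ is closed in $\mathbb R^2$.

### 2.2. An estimate for lunes

Suppose the geodesic $y=\phi(x)$ crosses the diagonal upwards at $x=\alpha$, and next meets it at $x=\beta$. Then $\beta<\alpha+L$. The *lune*
$$\Lambda=\{\alpha\le x\le\beta,\ x\le y\le\phi(x)\}$$
is a compact subset of $\Omega$.

Call a Lipschitz curve *monotone* if $x$ and $y$ are non-decreasing along it. These are the future causal curves of $-g$, with length $\int\sqrt{\rho\dot x\dot y}$. We use two standard facts [BEE]. First, length is upper semicontinuous under uniform convergence of causal curves. Second, if two points are joined by a causal curve in a convex normal neighbourhood, then the unique geodesic joining them there is causal, and is the unique longest such curve.

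The next lemma is the Avez–Seifert argument, applied inside a lune.

**Lemma 1.** *If $p,q\in\Lambda$ are joined by a monotone curve of positive length in $\Lambda$, then there is a longest such curve. It is a spacelike geodesic arc of length at most $L$.*

*Proof.* Parametrised by $x+y$, these curves are uniformly Lipschitz. A longest one exists by the Arzelà–Ascoli theorem and upper semicontinuity.

Let $V$ be an open coordinate rectangle inside a convex normal neighbourhood. Let $p',q'\in V\cap\Lambda$, with $p'\le q'$ in both coordinates. The short geodesic $[p',q']$ is monotone, so it stays in $V$.

It also stays in $\Lambda$. If it is null, this holds because $\Lambda$ meets horizontal and vertical lines in intervals. If it is spacelike and leaves $\Lambda$, then it meets one of the two boundary geodesics twice without coinciding with it. The boundary arc between these two points is monotone, so it also lies in $V$. This contradicts uniqueness of geodesics in a convex normal neighbourhood.

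A longest curve therefore coincides locally with such short geodesics, so it is a geodesic. It is spacelike because its length is positive. Its length is at most $L$ because $\beta-\alpha<L$. ∎

**Lemma 2.** *Let $q=(x_q,y_q)$, where $\alpha<x_q<\beta$ and $y_q=\phi(x_q)$. If $q\notin K_R$, then*
$$0<\beta-y_q\le L/R .$$

*Proof.* We have $x_q<y_q<\phi(\beta)=\beta$. For $s\in(y_q,\beta)$, let $D(s)$ be the maximal length of a monotone curve in $\Lambda$ from $q$ to $(s,s)$. There is such a curve of positive length: take the graph of $\min(\phi,l)$, where $l$ is the affine function whose graph joins the two points. By Lemma 1, $0<D\le L$. The function $D$ is increasing, since curves can be prolonged along the diagonal.

Fix $s$, and let $\gamma$ be a maximising geodesic. It passes through $q\notin K_R$, so $g(\dot\gamma,\dot\gamma_0)>R$ at $(s,s)$. Choose a point $z$ on $\gamma$ shortly before $(s,s)$. For $s'$ near $s$, follow $\gamma$ from $q$ to $z$, and then the short geodesic from $z$ to $(s',s')$. By the proof of Lemma 1, this curve lies in $\Lambda$.

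Its length $E(s')$ is smooth in $s'$, and satisfies $E\le D$ and $E(s)=D(s)$. The first variation formula gives $E'(s)=g(\dot\gamma,\dot\gamma_0)>R$. Hence $D'(s)>R$ wherever $D$ is differentiable. By Lebesgue's theorem on monotone functions,
$$R(\beta-y_q)\le\int_{y_q}^{\beta}D'(s)\,ds\le L.\qquad∎$$

**Lemma 3.** *Suppose spacelike geodesics $\gamma_n$ cross the diagonal at $x=\alpha_n$ with slope $\nu_n$, where $\alpha_n\to\alpha$ and $\nu_n\to\infty$. Let their next crossings be at $\beta_n$, with slope $\nu_n'$. Then $P(\alpha)<\infty$, $\beta_n\to P(\alpha)$ and $\nu_n'\to0$. Moreover, $P$ is continuous.*

*Proof.* Give $\gamma_n$ the affine parameter with initial velocity $(1/\nu_n,1)$. These geodesics converge in $C^1$, on compact parameter intervals, to the vertical null geodesic through $(\alpha,\alpha)$. Along that geodesic $\dot y-\dot x>0$. So for each $y\in(\alpha,P(\alpha))$ there are points $q_n\to(\alpha,y)$ that lie on $\gamma_n$ between the two crossings. It follows that
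$$P(\alpha)\le\liminf\beta_n\le\alpha+L .$$

Fix $R$. The point $(\alpha,P(\alpha))$ is not in the closed set $K_R\subset\Omega$. Choose $y$ so close to $P(\alpha)$ that $(\alpha,y)\notin K_R$. Then $q_n\notin K_R$ for large $n$, and Lemma 2 gives
$$\limsup\beta_n\le P(\alpha)+L/R .$$
Also, for large $n$, the quantity (2) exceeds $R$ at every crossing of $\gamma_n$. Since $R$ is arbitrary and $\nu_n'<1$, we get $\beta_n\to P(\alpha)$ and $\nu_n'\to0$.

For continuity, let $\alpha_n\to\alpha$. By the result for constant sequences, we can choose $\nu_n>n$ so that $|\beta_n-P(\alpha_n)|<1/n$. Then $P(\alpha_n)\to P(\alpha)$. ∎

### 2.3. The conformal homeomorphism

Exchanging $x$ and $y$ gives the same lemma for $Q$, with the slopes $0$ and $\infty$ exchanged.

Take geodesics through $(\alpha,\alpha)$ whose slopes tend to $\infty$, and apply the two versions alternately. The successive crossings converge to $P(\alpha)$, $QP(\alpha)$, $PQP(\alpha)$, and so on. For each of these geodesics, the $2k$-th crossing after $\alpha$ is at $\alpha+L$. The same reasoning applies to slopes tending to $0$. Therefore
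$$(QP)^k(\alpha)=(PQ)^k(\alpha)=\alpha+L\qquad\text{for all }\alpha .\tag{3}$$
So the continuous maps $P$ and $Q$ are bijective. They commute with translation by $L$, so they are increasing homeomorphisms.

Since $QP(x)>x$ for all $x$, there is an increasing homeomorphism $u$ of $\mathbb R$ with $u\circ QP=u+2\pi$. (Define it on $[0,QP(0)]$ and extend by this equation.) Put $w=u\circ P^{-1}$. Then
$$y<P(x)\iff w(y)<u(x),\qquad x<Q(y)\iff u(x)<w(y)+2\pi .$$
By (1), the map $u\times w$ is a conformal homeomorphism $\Omega\to\Sigma$. By (3), it conjugates $T$ to the translation $(2\pi k,2\pi k)$. This proves the first assertion of Theorem A.

When $k=1$, (1) reads $P(x)-L<y<P(x)$. So $C$ is then smoothly conformal to $C_f$, where $f$ is induced by $P$.

Now let $S$ be any Lorentzian surface whose spacelike geodesics are all closed. By [MS1, Thm. 6.1], it is finitely covered by a cylinder $C$ as above. The group $\pi_1(S)$ is free, because $S$ is non-compact, and it contains $\langle T\rangle$ with finite index. So it has a generator $G$ with $G^j=T$ for some $j\ge1$.

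Transport $G$ to $\Sigma$, and let $\iota$ be the isometry $(u,w)\mapsto(w+2\pi,u)$. Either $G$ or $\iota^{-1}G$ has the form $p\times q$. The maps $p,q$ are increasing, since $G$ commutes with $T$. Preservation of the two boundary lines of $\Sigma$ gives $q=p$ and $p(s+2\pi)=p(s)+2\pi$.

The map $\iota$ commutes with $p\times p$, and $\iota^2$ is the translation $(2\pi,2\pi)$. Hence $G^{2j}=T^2$ shows that $p$ lifts a circle homeomorphism of finite order. So $p$ is conjugate to a translation, by an increasing homeomorphism $h$ that commutes with $s\mapsto s+2\pi$. Conjugation by $h\times h$ fixes $T$ and turns $G$ into an isometry of $\Sigma$. This completes the proof of Theorem A. ∎

**Remark 4.** Suppose the universal cover of a cylinder $C$ has the form (1) in some smooth null coordinates, with $P,Q$ increasing homeomorphisms. Let $\Phi$ be any conformal homeomorphism from $C$ to a finite cover of de Sitter space. Its lift preserves or exchanges the two foliations. After composition with an isometry of $\Sigma$, the lift is $u\times w$ with $u$ increasing. Then $w$ is increasing too, since $u-w$ is bounded on $\Omega$. Comparing boundaries gives
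$$P=w^{-1}\circ u .$$
Locally, $u$ and $w^{-1}$ are restrictions of components of $\Phi$ and $\Phi^{-1}$ to null segments. So if $\Phi^{\pm1}$ are locally $\theta$-Hölder, then $P$ is locally $\theta^2$-Hölder. If $\Phi^{\pm1}$ are $\omega$-continuous, then $P$ is $(\omega\circ\sqrt\omega)$-continuous.

## 3. Proof of Theorem B

We use a localised form of Zoll's deformation by an odd function. Combining such deformations on disjoint sets is an idea of Blaschke; see [Be, Ch. 4] and [MS2, §8]. Here we nest infinitely many of them and track the conformal boundary. It changes by shears, as in Thurston's earthquakes [Th] and Penner's shear coordinates [Pe].

In this section "geodesic" means spacelike geodesic. Arcs of $\mathbb P$ are open and have two distinct endpoints, and Möbius maps preserve orientation.

Call a metric $\rho\,dx\,dy$ on $C_f$, with $\rho>0$, *good* if every geodesic is the graph of a diffeomorphism of $\mathbb P$. These graphs depend smoothly on their initial data, so by the first variation formula they have equal length. Thus good metrics, and their finite covers, are spacelike Zoll.

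### 3.1. De Sitter geodesics

For a Möbius map $m$, let $g_m$ be the pull-back to $C_m$ of the de Sitter metric $4\,dx\,dy/(x-y)^2$ under $(x,y)\mapsto(x,m^{-1}y)$. The geodesics of $g_{\rm id}$ are the curves
$$xy-(x+y)\operatorname{Re}z+|z|^2=0,\qquad \operatorname{Im}z>0 .$$
Such a curve consists of the pairs of endpoints of the hyperbolic lines through $z$. It meets $I\times I$ exactly when $z$ lies in the open hyperbolic half-plane spanned by the arc $I$. Hence:

**(F)** *If $I,I'$ are disjoint arcs, no geodesic of $g_m$ meets both $I\times m(I)$ and $I'\times m(I')$.*

A *logarithmic coordinate* $\xi$ on $I$ is the logarithm of a Möbius map from $I$ onto $(0,\infty)$. It is unique up to an additive constant. The Hilbert metric $d_I(x,x')=|\xi(x)-\xi(x')|$ satisfies $d_I\le d_{I'}$ on any subarc $I'\subset I$.

On $I\times m(I)$, use the coordinates $\xi=\xi(x)$ and $\eta=\xi(m^{-1}y)$, and put $t=\xi+\eta$ and $r=\eta-\xi$. Then $g_m=d\xi\,d\eta/\sinh^2(r/2)$. The traces of the geodesics on this rectangle are the sets
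$$\cosh\frac{t-t_0}{2}=\frac{\cosh(r/2)}{\cosh(h/2)},\qquad h>0,\quad t_0\in\mathbb R.\tag{4}$$

Define the *band*
$$B(I,m,b)=\{(x,y)\in I\times m(I): d_I(x,m^{-1}y)<b\}.$$
Let $g$ be a good metric on $C_f$. Call $B=B(I,m,b)$ *standard* for $g$ if:

* $f=m$ on $I$, and $g=g_m$ on $B\cap C_f$;
* every $g$-geodesic that meets $B$ has the same trace on $B$ as some $g_m$-geodesic.

### 3.2. One shear

**Lemma 5.** *Let $B=B(I,m,b)$ be standard for a good metric $g$ on $C_f$, and put $J=m(I)$.*

*(a) Every $g$-geodesic that meets $B$ lies in the cross $(I\times\mathbb P)\cup(\mathbb P\times J)$.*

*(b) Let $\hat m$ be a Möbius map with $\hat m(I)=J$, so that $m^{-1}\hat m$ translates $\xi$ by some number $\delta$. Suppose $0<a<b-|\delta|$. Let $\hat f$ equal $\hat m$ on $I$ and $f$ elsewhere. Then $C_{\hat f}$ has a good metric $\hat g$ that equals $g$ near $C_f\setminus B=C_{\hat f}\setminus B$, and for which the band $B(I,\hat m,a)\subset B$ is standard.*

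*Proof.* For $0<h<b$, the set (4) meets $B$ in two arcs $\sigma_\pm(h,t_0)\subset\{\pm r>0\}$. Since $B$ is standard, they belong to one closed $g$-geodesic. In cyclic order, that geodesic consists of
$$\sigma_+(h,t_0),\quad \alpha(h,t_0),\quad \sigma_-(h,t_0),\quad \beta(h,t_0),$$
where the arcs $\alpha$ and $\beta$ lie outside $B$.

Equation (4) gives $|t-t_0|<|r|$. Thus $\xi<t_0/2<\eta$ on $\sigma_+$, and $\eta<t_0/2<\xi$ on $\sigma_-$. The geodesic is the graph of an orientation-preserving diffeomorphism, so $x\in I$ along $\alpha$ and $y\in J$ along $\beta$. This proves (a).

For (b), choose a smooth **even** function $e$ with compact support in $(-b,b)$, such that $e=\delta$ on $[-a,a]$ and $|e'|<1$. Keep $t=\xi+\eta$, but now define $r$ by
$$r+e(r)=\eta-\xi .$$
Then $B=\{|r|<b\}$, the graph of $\hat m$ over $I$ is $\{r=0\}$, and $B(I,\hat m,a)=\{|r|<a\}$. On $B\cap C_{\hat f}$ put
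$$\hat g=\frac{d\xi\,d\eta}{\sinh^2(r/2)}=\frac{dt^2-(1+e'(r))^2dr^2}{4\sinh^2(r/2)},$$
and put $\hat g=g$ outside $B$. The modification takes place in a set $\{|\eta-\xi|\le b'\}$ with $b'<b$. Its closure in the torus adds only two corners of $I\times J$, and these lie on the graphs of both $f$ and $\hat f$. So $\hat g$ is smooth and equals $g$ near $C_f\setminus B$.

We use the first integral $\hat g(\partial_t,\dot\gamma)$ and the fact that $e'$ is odd. They show that the maximal $\hat g$-geodesic arcs in $\{0<\pm r<b\}$ are the curves $\hat\sigma_\pm(h,t_0)$, for $0<h<b$, given by
$$|t-t_0|=\int_h^{|r|}(1\pm e'(s))\,\Theta_h(s)\,ds,\qquad
\Theta_h(s)=\frac{\sinh(s/2)}{\sqrt{\sinh^2(s/2)-\sinh^2(h/2)}} .$$
For $e=0$ this is (4). Put $\tau=\int_h^be'(s)\Theta_h(s)\,ds$. Then $\hat\sigma_\pm(h,t_0)$ enters $B$ along $\sigma_\pm(h,t_0\mp\tau)$ and leaves along $\sigma_\pm(h,t_0\pm\tau)$. Hence the four arcs
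$$\hat\sigma_+(h,t_0),\quad\alpha(h,t_0+\tau),\quad\hat\sigma_-(h,t_0),\quad\beta(h,t_0-\tau)$$
form a closed $\hat g$-geodesic.

Along this geodesic, $x$ is a local diffeomorphism and takes each value outside $I$ exactly once. So the geodesic is a graph of positive slope. It has degree one, because it avoids the graph of $\hat f$. Every $\hat g$-geodesic that meets $B$ arises in this way, and the others are $g$-geodesics. So $\hat g$ is good.

On $\{|r|<a\}$ we have $e=\delta$ and $\hat g=g_{\hat m}$. There the two arcs $\hat\sigma_\pm(h,t_0)$ satisfy the same equation (4). So this band is standard. ∎

### 3.3. Infinitely many shears

**Proposition 6.** *Let $f_0$ be a Möbius map, and let $f_1,f_2,\dots$ be orientation-preserving homeomorphisms that converge pointwise to a homeomorphism $f$. Suppose there are arcs $I_n$ and numbers $0<a_n<b_n$, for $n\geq 1$, with the following properties.*

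*(i) $f_n=f_{n-1}$ outside $I_n$. On $I_n$, the maps $f_{n-1}$ and $f_n$ agree with Möbius maps $m_n$ and $\hat m_n$. The map $m_n^{-1}\hat m_n$ translates the logarithmic coordinate by $\delta_n$, where $|\delta_n|<b_n-a_n$.*

*(ii) If $n<j$, then either $I_n\cap I_j=\emptyset$, or $I_j\subset I_n$ and $d_{I_j}(x,x')<b_j$ implies $d_{I_n}(x,x')<a_n$.*

*(iii) The lengths of $I_n$ and of $J_n=f_n(I_n)$ tend to $0$.*

*Then $C_f$ has a good metric.*

*Proof.* Put $B_n=B(I_n,m_n,b_n)$ and $\hat B_n=B(I_n,\hat m_n,a_n)\subset B_n$. For $j>n$, call $I_j$ and $B_j$ *active at time $n$* if $I_j$ is disjoint from every $I_i$ with $n<i<j$. Active arcs are pairwise disjoint, and $f_n=m_j$ on an active $I_j$.

We construct good metrics $g_n$ on $C_{f_n}$ such that all active bands are standard and no geodesic meets two of them. For $n=0$, take $g_{f_0}$ and use (F).

Given $g_{n-1}$, apply Lemma 5 to $B_n$, which is active at time $n-1$. Call the result $g_n$. A band $B_j$ active at time $n$ is of one of two kinds.

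* It was already active. Then the $g_{n-1}$-geodesics through it miss $B_n$, so they are unchanged. It remains standard, and its geodesics miss $B_n$ and all other bands of this kind.
* We have $I_j\subset I_n$. Then $m_j=\hat m_n$, and $B_j\subset\hat B_n$ by (ii). Since $\hat B_n$ is standard, so is $B_j$. By (F), no geodesic meets two bands of this kind.

This completes the induction. It also shows that the union $E_n$ of the bands active at time $n$ decreases with $n$. Thus $E_n=\bigcup_{j>n}B_j$.

Let $x\in I_j$. Every later band lying over $x$ is contained in $\hat B_j$, so $(x,f_i(x))\in\hat B_j$ for all $i\ge j$. Since $a_j+|\delta_j|<b_j$, the limit $(x,f(x))$ lies in $B_j$. On the other hand, if $x$ lies in no $I_j$ with $j>n$, then $f(x)=f_n(x)$. Hence
$$X_n:=C_{f_n}\setminus E_n=C_f\setminus E_n .$$
The bands $B_j$ meet the graph of $f$, and their diameters tend to $0$. So each compact subset of $C_f$ lies in $X_n$ for large $n$. The metrics $g_n$ therefore stabilise on compact sets to a smooth metric $g$ on $C_f$. By Lemma 5(b), $g=g_n$ near each point of $X_n$.

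Let $\sigma$ be a short, compact, non-constant $g$-geodesic arc. Its slope is bounded above and bounded away from $0$. By (iii), for large $n$ it is contained in none of the crosses $(I_j\times\mathbb P)\cup(\mathbb P\times J_j)$ with $j>n$. Also $\sigma\subset X_n$ for large $n$. By Lemma 5(a), the closed $g_n$-geodesic containing $\sigma$ misses every active band. So it lies in $X_n$, and is a $g$-geodesic. Thus $g$ is good. ∎

### 3.4. Proof of part 1

Identify $\mathbb P$ with $\mathbb R/2\pi\mathbb Z$ by $x=\tan(\vartheta/2)$. Let $\omega$ be the modulus of continuity of $f'$. The Dini condition says that $\sum_N\omega(2^{-N})<\infty$.

Cut the circle into three equal arcs, which form generation $0$. Bisect the arcs of generation $N$ to get generation $N+1$. Enumerate all these arcs, generation by generation.

Let $f_0$ be the Möbius map that agrees with $f$ at the three initial points. Let $\hat m_n$ be the Möbius map that agrees with $f$ at the endpoints and the midpoint of $I_n$. Define $f_n=\hat m_n$ on $I_n$, and $f_n=f_{n-1}$ elsewhere. Then $f_n\to f$, and (iii) holds.

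Suppose $I_n=(p,q)$ has generation $N\ge1$ and midpoint $z$. Let $o$ be the endpoint of its parent that is different from $p$ and $q$. Then $m_n=f$ at $p,q,o$. Write $s(\vartheta,\vartheta')=|\sin((\vartheta-\vartheta')/2)|$. By Möbius invariance of cross-ratios, $\delta_n$ is the change in
$$\log\frac{s(z,p)\,s(o,q)}{s(z,q)\,s(o,p)}$$
when $f$ is applied to the four points. For distinct $\vartheta,\vartheta'$ in the closure of the parent,
$$\log\frac{s(f\vartheta,f\vartheta')}{s(\vartheta,\vartheta')}=\log f'(z)+O\big(\omega(2^{-N})+2^{-N}\big).$$
The four terms $\log f'(z)$ cancel. So there is a summable positive sequence $(\varepsilon_N)_{N\ge0}$ with $|\delta_n|<\varepsilon_N$ for all arcs of generation $N$. For these arcs, put
$$b_n=\sum_{i\ge N}\varepsilon_i,\qquad a_n=\sum_{i>N}\varepsilon_i .$$
Then (i) holds, and (ii) follows from monotonicity of the Hilbert metric. Proposition 6 applies. ∎

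### 3.5. Proof of parts 2 and 3

Start with the same three arcs, and measure lengths in each by a bounded affine coordinate. Now let the *children* of an arc $I$ be the arcs $\{j<\xi<j+1\}$, for $j\in\mathbb Z$, where $\xi$ is a logarithmic coordinate on $I$. Each generation covers the circle up to a countable set. Since $dx/d\xi\le|I|/4$, a subarc of $d_I$-length $1$ has length at most $|I|/4$.

Put $F_0=\mathrm{id}$. On each arc $I$ of generation $N$, let $F_{N+1}$ be $F_N$ precomposed with the translation $\xi\mapsto\xi+\delta_I$. Elsewhere let $F_{N+1}=F_N$. The numbers $\delta_I$ are chosen below.

Whatever they are, the arcs $I$ of generation $N$ and their images $F_N(I)$ have length $O(4^{-N})$. So $F_N$ and $F_N^{-1}$ converge uniformly. The limit $f$ of the $F_N$ is a homeomorphism, and $f(I)=F_N(I)$ for $I$ of generation $N$.

Enumerate all the arcs so that parents precede their children, and perform the translations in that order. This gives a sequence $f_n\to f$. It satisfies (i)–(iii) with $a_n=1$ and $b_n=2+|\delta_n|$. So $f$ is realisable for every choice of the $\delta_I$.

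Fix $I$ of generation $N$, and let $\delta_I\to+\infty$. The image of any fixed finite union of children has length tending to $0$. Consider also a child whose closed image contains the midpoint of $F_N(I)$. Its length tends to $0$, while the length of its image stays bounded below. So we can choose the $\delta_I$ inductively such that:

* some union $G_I$ of children satisfies $|G_I|\ge(1-2^{-N})|I|$ and $|f(G_I)|\le2^{-N}|f(I)|$;
* some child $I'$ satisfies $|f(I')|>N\omega(N|I'|)$.

Let $G_N$ be the union of the sets $G_I$ over generation $N$. By the Borel–Cantelli lemma, $\liminf G_N$ has full measure. Its image has measure zero, so $f'=0$ almost everywhere. Every arc of $\mathbb P$ contains arcs of all large generations, so $f$ is not $\omega$-continuous on any arc. This proves part 2.

For part 3, apply part 2 to the modulus $\omega\circ\sqrt\omega$, and take the $k$-fold cover of $C_f$. The map $f\times\mathrm{id}$ lifts to a conformal homeomorphism from this cover onto $dS_k$. Its universal cover has the form (1), with $P$ a lift of $f$. Remark 4 finishes the proof. ∎

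## 4. Proof of Theorem C

We extend the metric
$$g=(v^2-1)\,dt^2-\frac{A(v)^2}{v^2-1}\,dv^2\tag{5}$$
across $v=\pm1$ by Kruskal coordinates. For the analogous Riemannian metrics of revolution, smoothness at both poles forces $A(1)=A(-1)$. Here there is no such constraint.

### 4.1. The surface

Let $A:\mathbb R\to(0,\infty)$ be smooth and bounded. Put $a_\pm=A(\pm1)$ and $\mu=a_+/a_-$. Write
$$A=\tfrac{a_+}2(1+v)+\tfrac{a_-}2(1-v)+(1-v^2)H(v),$$
with $H$ smooth. The function
$$r(v)=-\tfrac{a_+}2\log|1-v|+\tfrac{a_-}2\log|1+v|+\int_0^vH$$
is a principal-value primitive of $A/(1-v^2)$. It has finite limits at $\pm\infty$. Therefore
$$F_\pm(v)=\operatorname{sgn}(1\mp v)\,e^{\mp2r(v)/a_\pm}$$
is a diffeomorphism from $\{\pm v>-1\}$ onto an interval $(-\kappa_\pm,\infty)$, where $0<\kappa_\pm<\infty$. It has a simple zero at $v=\pm1$.

On $N_\pm=\{(U_\pm,V_\pm)\in\mathbb R^2:U_\pm V_\pm>-\kappa_\pm\}$, define
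$$v=F_\pm^{-1}(U_\pm V_\pm),\qquad g=a_\pm^2\,\frac{1-v^2}{F_\pm(v)}\,dU_\pm\,dV_\pm .$$
This is a smooth Lorentzian metric. Off the axes, put $t=\pm\frac{a_\pm}2\log|U_\pm/V_\pm|$. Then
$$\log|U_\pm|=\pm(t-r)/a_\pm,\qquad\log|V_\pm|=\mp(t+r)/a_\pm,\tag{6}$$
and $g$ takes the form (5).

Glue $N_+$ to $N_-$ along the sets $\{U_\pm V_\pm>0\}=\{|v|<1\}$ by
$$U_-=\chi(U_+),\qquad V_-=\chi(V_+),\qquad\chi(z)=-\operatorname{sgn}(z)|z|^{-\mu}.$$
The gluing preserves $t$, $v$, $g$ and the orientation. The resulting surface $S_A$ is Hausdorff, because $v$ separates $N_+\setminus N_-$ from $N_-\setminus N_+$. It is orientable and consists of two planes glued along two disjoint quadrants, so it is a cylinder. It is real-analytic if $A$ is. It carries the Killing field
$$K=\partial_t=\pm a_\pm^{-1}(U_\pm\partial_{U_\pm}-V_\pm\partial_{V_\pm}).$$
Call a spacelike vector positive if $dU_\pm>0$ and $dV_\pm>0$ on it.

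With $z=\int_0^vA$, the curvature of (5) is $\frac12\,d^2(v^2)/dz^2$. It is constant only if $v^2$ is proportional to $z^2$, that is, only if $A$ is constant.

**Lemma 7.** *The cylinder $S_A$ is spacelike Zoll, with geodesics of length $2\pi$, if*
$$\int_{-s}^{s}\frac{A(v)\,dv}{\sqrt{s^2-v^2}}=\pi\qquad\text{for all }s\ge1.\tag{7}$$

*Proof.* Let $\gamma$ be a positive unit-speed geodesic. Put $c=g(K,\dot\gamma)$ and $v_c=\sqrt{1+c^2}$. Then
$$(v^2-1)\dot t=c,\qquad A^2\dot v^2=v_c^2-v^2 .$$
If $c=0$, then $\gamma$ is made up of a line of positive slope through the origin in each chart. It is simple and closed, and has length $2\pi$ by (7).

Let $c\neq0$. We have
$$\dot t\mp\dot r=\frac{c\pm A\dot v}{v^2-1}=\frac1{c\mp A\dot v}.$$
So as $v$ approaches $1$ or $-1$, one of $t-r$ and $t+r$ extends smoothly. By (6), one Kruskal coordinate has a finite non-zero limit and the other tends to $0$. Thus $\gamma$ continues across the axis.

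It follows that $\gamma$ is complete and that $v$ oscillates between $\pm v_c$. By (7), the time between successive turning points is $\pi$. Since one of $t\pm r$ is smooth at each crossing of an axis, the change in $t$ during this time is
$$\Delta(c)=\mathrm{p.v.}\!\int_{-v_c}^{v_c}\frac{cA\,dv}{(v^2-1)\sqrt{v_c^2-v^2}}=-c\int_{-v_c}^{v_c}\frac{H\,dv}{\sqrt{v_c^2-v^2}} .$$
The second equality uses $\mathrm{p.v.}\int_{-s}^s(v\pm1)^{-1}(s^2-v^2)^{-1/2}dv=0$ for $s>1$.

Put $W(c)=\int_{-v_c}^{v_c}H\sqrt{v_c^2-v^2}\,dv$. Then $W'=-\Delta$. Writing $v_c^2-v^2=c^2+(1-v^2)$ and using (7), we also get
$$W=-c\Delta+\pi-\tfrac\pi2(a_++a_-).$$
Hence $c\Delta'=0$. Since $\Delta(c)\to0$ as $c\to0$, we conclude that $\Delta=0$.

There are exactly two points with $v=v_c$ and a given value of $t$. The field $K$ is positive at one and negative at the other. At a turning point $\dot\gamma=K/c$, so the sign of $c$ determines which of the two occurs. Thus $\gamma$ closes up after time $2\pi$.

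Finally, $U_+$ and $U_-$ define a map from $S_A$ to the circle obtained by gluing two lines with $\chi$. Its restriction to each of our loops is a covering. The degree is one when $c=0$, hence always, by continuity. So the loops are simple. ∎

### 4.2. Proof of part 1

Take
$$A(v)=1-\varepsilon\,\frac{2v}{1+v^2},\qquad0<\varepsilon<1 .$$
Since $A-1$ is odd, (7) holds. So $S_A$ is a real-analytic spacelike Zoll cylinder. Choose $\varepsilon$ so that $\mu=(1-\varepsilon)/(1+\varepsilon)<\theta^2$.

The functions $U_\pm$ and $V_\pm$ are smooth local coordinates on the two spaces of null leaves. For $U<0$, follow the leaf $\{U_+=U\}$ in the direction of increasing $V_+$. It leaves the surface as $V_+\to\kappa_+/|U|$. So in the coordinates $U_+$ and $V_-$, the boundary map $P$ of §2 is
$$U\longmapsto\chi(\kappa_+/|U|)=-(|U|/\kappa_+)^{\mu}\qquad(U<0).$$
This is not $\theta^2$-Hölder near $U=0$. By Remark 4, no conformal homeomorphism $\Phi$ onto a finite cover of de Sitter space has $\Phi^{\pm1}$ locally $\theta$-Hölder.

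It remains to exclude the three families. Two linearly independent Killing fields on a surface are pointwise independent on a dense set, which forces constant curvature. So every Killing field of $S_A$ is a constant multiple of $K$. Since $K$ has zeros, $S_A$ is in neither the elliptic nor the parabolic family.

In the hyperbolic family [MS2, Def. 7.1], the complement of the zeros is covered by charts in which the metric is $(y^2-1)dx^2+2\,dx\,dy+f_i(y)dy^2$ and the Killing field is $X=\pm\partial_x$. Thus $\nabla_XX=\pm X$ on every null orbit. On $S_A$, we have $\nabla_KK=\pm K/a_+$ on the null orbits in $\{v=1\}$, and $\nabla_KK=\pm K/a_-$ on those in $\{v=-1\}$. As $a_+\ne a_-$, no rescaling of $g$ or $K$ puts $S_A$ in that family. ∎

### 4.3. Proof of part 2

Choose a non-zero $\psi\in C_c^\infty((0,1))$, and put
$$h(E)=\int_0^E\frac{\psi'(s)}{\sqrt{E-s}}\,ds,\qquad A(v)=1+\varepsilon|v|\,h(v^2).$$
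The function $h$ is smooth, vanishes near $0$, and is $O(E^{-1/2})$ at infinity. So for small $\varepsilon>0$, the function $A$ is smooth, even, bounded and positive. Abel's formula gives
$$\int_{-s}^s\frac{A\,dv}{\sqrt{s^2-v^2}}=\pi+\varepsilon\int_0^{s^2}\frac{h(E)\,dE}{\sqrt{s^2-E}}=\pi+\varepsilon\pi\psi(s^2).$$
So (7) holds and $A$ is not constant.

As $A$ is even, we have $F_-(v)=F_+(-v)$ and $\chi(z)=-1/z$. Let $\jmath$ send the point $(U,V)$ of $N_\pm$ to the point $(V,U)$ of $N_\mp$. This is a well-defined, orientation-reversing, isometric involution of $S_A$. A fixed point would satisfy both $UV>0$ and $V=-1/U$, so there is none.

The map $\jmath$ preserves $K$ and the positive cones, and it sends $(t,v)$ to $(t,-v)$. Since $\Delta=0$, it sends each turning point of a geodesic, with its velocity, to the next one. Hence
$$\gamma(s+\pi)=\jmath\,\gamma(s)$$
when $c\ne0$, and by continuity for every spacelike geodesic.

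Each spacelike geodesic of the Möbius strip $S_A/\jmath$ is therefore the quotient of a $\jmath$-invariant embedded circle of length $2\pi$. So it is simple and closed, of length $\pi$. The curvature is not constant, because $A$ is not. ∎
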